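# Critical Spectra of Schematic Models for CKN to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical spectra of the schematic mode-coupling models used to fit 0.4Ca(NO₃)₂·0.6K(NO₃) (CKN) have been described by a power law and a Cole-Cole law up to next-to-leading order. Here both expansions are carried to all orders, with proved remainder bounds. It is found that powers of $\omega^a$ do not suffice: the $F_{12}$ model has an infinite sequence of further universal exponents $a_k$, with $3/2<a_1<2-a$. Apart from the time scale, the microscopic transient enters the $F_{12}$ spectrum first at order $\omega^{a_1}$, and this order is sharp. For almost every exponent parameter, the transient-independent series converges for the spectrum and diverges for the correlator. The leading errors of the two approximations used for CKN are determined. The proofs are unconditional for overdamped dynamics. With inertia, the $F_{12}$ expansion is derived assuming the leading-order law.

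## 1 Introduction

Mode-coupling theory (MCT) describes the glass transition as a bifurcation of the long-time limits of correlation functions [1]. At the transition, the correlators approach their plateaus like $t^{-a}$ and the loss spectra vary like $\omega^a$ [2]. Measured spectra are rarely in the regime where this leading law is accurate, so its corrections matter. The first correction is known for schematic and microscopic models [3,4], and an analogue was recently derived for kinetically constrained models [5].

The schematic model most often used for data is the $F_{12}$ model [2], supplemented by a probe correlator [6,7]. Expanding the modulus instead of the susceptibility leads to a Cole-Cole law [3,8]. The expansion is regarded as a series in powers of $t^{-a}$ [8], and the short-time transient is understood to enter only through a time scale $t_0$ [9,10]. To my knowledge, the published work does not determine how far these two statements hold, or whether the series converges.

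Light-scattering spectra of CKN [11] were fitted with such models in Ref. [12]. Sperl [13] analyzed these fits and found that the power-law and Cole-Cole expansions work equally well at next-to-leading order. That analysis is extended here to all orders. Section 2 introduces the models. Section 3 states and proves the asymptotic results, Sec. 4 evaluates them for the CKN parameters, and Sec. 5 discusses their scope.

## 2 Schematic Models

The correlators obey

$$\mu_q\ddot\phi_q+\tau_q\dot\phi_q+\phi_q+\int_0^t m_q(t-t')\dot\phi_q(t')\,dt'=0,\qquad \phi_q(0)=1, \tag{1}$$

with $\tau_q>0$, and $\dot\phi_q(0)=0$ if $\mu_q>0$. Overdamped dynamics means $\mu_q=0$. The kernels of the $F_{12}$ correlator $\phi$ and of the two probes are

$$m=v_1\phi+v_2\phi^2+m^{\rm reg},\qquad m_A=v_A\phi\phi_A,\qquad m_r=r(v_1\phi+v_2\phi^2).$$

The regular kernel $m^{\rm reg}$ is a finite sum of decaying exponentials with positive weights, and may be zero. The data are fitted by effective correlators $\phi_{\rm eff}=\gamma\phi^i+(1-\gamma)\phi_{A,r}^j$ with $i,j\in\{1,2\}$.

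Let $S[u](s)=s\int_0^\infty e^{-st}u(t)\,dt$. The susceptibility is $\chi_q=1-S[\phi_q]$ at $s=-i\omega$, and Eq. (1) becomes

$$1/\chi_q=1+\tau_qs+\mu_qs^2+S[m_q]. \tag{2}$$

The transition points are $v_1=(2\lambda-1)/\lambda^2$, $v_2=1/\lambda^2$, with $1/2\le\lambda<1$ and plateau $f=1-\lambda$. Put $\phi=f+\lambda g$ and $G=S[g]$. Then $\chi=\lambda(1-G)$, and Eq. (2) is equivalent to

$$\frac{G^2}{1-G}=\lambda S[g^2]+R(s),\qquad R=\lambda\left(\tau s+\mu s^2+S[m^{\rm reg}]\right). \tag{3}$$

The function $R$ contains the whole transient and is analytic at $s=0$. With $\Gamma_n=\Gamma(1-na)$, the exponent $0<a<1/2$ is defined by $\lambda=\Gamma_1^2/\Gamma_2$.

The following theorem of Götze and Sjögren [14] is used. For overdamped dynamics and polynomial kernels with nonnegative coefficients, Eq. (1) has a unique solution. It is completely monotone, and its long-time limit is the largest solution of $f_q/(1-f_q)=m_q(f)$. The theorem covers $m^{\rm reg}$, since each exponential is a correlator with zero kernel. Hence $g(t)=\int e^{-xt}\rho(dx)$ with a probability measure $\rho$ on $(0,\infty)$.

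## 3 Asymptotic Solution for Schematic Models

### 3.1 General formulas

The exponents are the zeros of

$$D(z)=1-\frac{\lambda\,\Gamma(1-a-z)}{\Gamma_1\,\Gamma(1-z)}=1-\frac{\lambda}{\Gamma_1\Gamma(a)}\sum_{k\ge0}\frac{(1-a)_k}{k!\,(k+1-a-z)}. \tag{4}$$

The second form is the partial-fraction series of Euler's beta function. Its weights are positive, so $D$ has only real zeros and decreases strictly between its poles $k-a$. Also $D(a)=0$ and $D(k)=1$ for $k=1,2,\dots$. The zeros are therefore simple, and they are

$$a\quad\text{and}\quad a_k\in(k,\,k+1-a),\qquad k=1,2,\dots$$

The duplication formula gives $D(3/2)=1-4^a/(1+2a)>0$, so $3/2<a_1<2-a$. Define the locally finite set

$$\mathcal E=\Big\{a+n_0a+\sum_{k\ge1}n_k(a_k-a):\ n_k\in\{0,1,2,\dots\},\ \text{finitely many nonzero}\Big\}.$$

Define also the formal series $\Psi(\xi)=\sum_{n\ge1}C_n\xi^n$ by $C_1=1$ and

$$[\xi^N]\frac{\Psi^2}{1-\Psi}=\sum_{n+m=N}\Lambda_{nm}C_nC_m,\qquad \Lambda_{nm}=\frac{\lambda\Gamma_{n+m}}{\Gamma_n\Gamma_m}. \tag{5}$$

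If $Na$ is an integer, Eq. (5) is first divided by $\Gamma_N$. Since $1-\Lambda_{1n}=D(na)$, the recursion determines $C_n$ as long as no multiple of $a$ up to $na$ equals some $a_k$. The $C_n$ depend on $\lambda$ only.

**Theorem 1.** For overdamped dynamics there are polynomials $p_y$ such that, for every $\sigma\notin\mathcal E$,

$$G(s)=\sum_{y\in\mathcal E,\ y<\sigma}s^yp_y(\ln s)+O(|s|^\sigma),\qquad s\to0,\quad|\arg s|\le\pi/2. \tag{6}$$

The function $g$ has an expansion of the same form in $1/t$. If $a_1/a$ is not an integer, there are $t_0>0$ and $B_1$ such that, with $\xi=\Gamma_1(st_0)^a$,

$$G(s)=\sum_{na<a_1}C_n\xi^n+B_1(st_0)^{a_1}+o(|s|^{a_1}), \tag{7}$$

$$g(t)=\sum_{na<a_1}\frac{C_n\Gamma_1^n}{\Gamma_n}\Big(\frac{t_0}t\Big)^{na}+\frac{B_1}{\Gamma(1-a_1)}\Big(\frac{t_0}t\Big)^{a_1}+o(t^{-a_1}). \tag{8}$$

If $a_1=na$, Eq. (7) acquires a term $\xi^n\ln(st_0)$ whose coefficient depends on $\lambda$ only. For $\mu>0$ the same conclusions hold whenever the leading-order law holds in the form (H) below.

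**Theorem 2.** Suppose $a_1/a$ is not an integer. For the transient $\mu=0$, $\lambda\tau=\varepsilon^{2+1/a}$, $\lambda m^{\rm reg}=\varepsilon^2e^{-t}$, one has $B_1\to-\infty$ as $\varepsilon\to0$. Thus the exponent $a_1$ does occur, and its amplitude depends on the transient.

**Theorem 3.** For almost every $\lambda$, all $C_n$ are defined and $\Psi$ has a positive radius of convergence. For the same $\lambda$, the time-domain series $\psi(x)=\sum_nC_nx^n/\Gamma_n$ has radius of convergence zero.

### 3.2 Leading order with remainder

The leading law is well known [2], but a version with a uniform remainder is needed. For later use it is proved for

$$\frac{G^2}{1-\varepsilon G}=\lambda S[g^2]+R,\qquad 0<\varepsilon\le1. \tag{9}$$

This is Eq. (3) after $g$ is replaced by $\varepsilon g$ and $R$ by $\varepsilon^2R$. Put $P(s)=S[t^{-a}]=\Gamma_1s^a$, so that $\lambda S[t^{-2a}]=P^2$.

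**Lemma.** Let $g$ be a completely monotone solution of Eq. (9) with $g(\infty)=0$ and $\varepsilon G<1$. Suppose $R_0^{-1}\le R(s)/\min(s,1)\le R_0$ for $0<s\le\varepsilon^{-1/a}$. Then there are $A,M,\delta,\theta>0$ such that $G$ is holomorphic for $|\arg s|<\pi/2+\theta$ and satisfies there

$$|G|\le M|s|^a,\qquad |G-AP|\le M|s|^{a+\delta}. \tag{H}$$

The constants, and bounds on $A$ and $1/A$, depend only on $\lambda$ and $R_0$.

*Proof.* Below, $c$ and $M$ denote positive constants of this kind. Put $L=G/P$, $\beta=1-2a$ and $\alpha=\frac12\min(a,\beta)$. The measure representing $t^{-a}$ is $\rho_0(dx)=x^{a-1}dx/\Gamma(a)$. For $s>0$, define a measure on $s'>s$ by

$$\Pi_s(ds')=\frac{\lambda sP(s')}{s'P(s)^2}\,[\rho+L(s)\rho_0]\big(d(s'-s)\big).$$

Let $\Pi^0_s$ be the same expression with the bracket replaced by $\rho_0$. It is a probability measure with density proportional to $s^\beta s'^{\,a-1}(s'-s)^{a-1}$, and $\Pi_s\ge L(s)\Pi_s^0$.

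Factor $g^2-L(s)^2t^{-2a}$ into a sum times a difference, and insert the representing measure of the sum. Equation (9) then gives

$$\int[L(s')-L(s)]\,\Pi_s(ds')=e(s):=\frac1{P^2}\left[\frac{\varepsilon G^3}{1-\varepsilon G}-R\right]. \tag{10}$$

The increasing function $\ell(s)=s^\alpha/(1+s^\alpha)$ serves as a barrier. Keeping only $s'\ge2s$ gives

$$\int[\ell(s')-\ell(s)]\,\Pi^0_s(ds')\ge c\min(s,1/s)^\alpha. \tag{11}$$

*Upper bound.* Suppose the supremum of $L+M_1\ell$ on $[s_0,\infty)$ exceeds $1+M_1$. Since $L(\infty)=0$, it is attained at a point $s$ with $L(s)>1$. There $P<1/\varepsilon$, so $s<\varepsilon^{-1/a}$ and $e(s)\ge-R_0\min(s,1/s)^\alpha$. But Eqs. (10) and (11) give $e(s)\le-cM_1\min(s,1/s)^\alpha$. This is impossible for $M_1>R_0/c$. As $s_0>0$ is arbitrary, $L\le M$ everywhere.

*Lower bound.* The Cauchy-Schwarz inequality $S[gt^{-a}]^2\le S[g^2]S[t^{-2a}]$ and Eq. (9) give, for small $s$,

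$$L(s)\ge(1-Ms^a)\int L\,d\Pi^0_s.$$

Let $\ell_1=1+\ell$ for $s\le1$ and $\ell_1=0$ for $s>1$. By Eq. (11), $\int\ell_1\,d\Pi_s^0\ge\ell_1(s)+cs^\alpha-Ms^\beta$. Hence $(1-Ms^a)\int\ell_1\,d\Pi^0_s>\ell_1(s)$ for all $s$ below some $s_1$. The minimum of $L/\ell_1$ on $[s_0,1]$ must therefore lie in $[s_1,1]$. There $L\ge c$, because $G^2\ge(1-\varepsilon G)R$. Thus $L\ge c$ on $(0,1]$.

*Convergence.* This step is a Doeblin-type contraction of the oscillation. Since $\rho([0,x])\le2G(x)\le Mx^a$, dyadic summation and the lower bound give, for $s\le1$ and $u\ge s$,

$$\Pi_s((u,\infty))\le M(s/u)^\beta,\qquad \Pi_s(ds')\ge c\,s^\beta s'^{\,-1-\beta}ds'. \tag{12}$$

After decreasing $s_1$, one has $|e(s)|\le Ms^{2\alpha}$ for $s\le s_1$. Put $L^\pm=L\pm M_2\ell$. For large $M_2$, Eqs. (10) and (11) imply

$$\pm\int[L^\pm(s')-L^\pm(s)]\,\Pi_s(ds')\ge0\qquad(s\le s_1).$$

Fix $s_0<u\le s_1$. Let $s^+$ maximize $L^+$ and let $s^-$ minimize $L^-$ on $[s_0,u]$. Let $\pi^\pm$ be $\Pi_{s^\pm}$ conditioned on $(u,\infty)$. Discarding the range $s'\le u$ gives

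$$L^+(s^+)-L^-(s^-)\le\int L^+d\pi^+-\int L^-d\pi^-.$$

Let $\pi^0(ds')=\beta u^\beta s'^{\,-1-\beta}ds'$ on $(u,\infty)$. By Eq. (12), $\pi^\pm=c_*\pi^0+(1-c_*)\nu^\pm$ with a fixed $c_*\in(0,\frac12]$, where $\nu^\pm$ are probability measures with $\nu^\pm((xu,\infty))\le Mx^{-\beta}$. The common part contributes at most $2M_2\int\ell\,d\pi^0\le Mu^\alpha$.

Define the bounded function $W(u)=\sup_{s\le u}L^+-\inf_{s\le u}L^-$, and put $\Theta=\sup_{u\ge u_0}u^{-\delta}W(u)$. By the tail bound, $\delta\in(0,\alpha)$ can be fixed so small that

$$(1-c_*)\iint\big(\max(s',s'')/u\big)^\delta\,\nu^+(ds')\,\nu^-(ds'')\le1-c_*/2.$$

Letting $s_0\to0$ gives $W(u)\le Mu^\alpha+(1-c_*/2)\Theta u^\delta$ for $u_0\le u\le s_1$. So $\Theta$ is bounded independently of $u_0$. Therefore $L=A+O(s^\delta)$ with $c\le A\le M$.

Finally, complete monotonicity gives $|G(s)|\le G(|s|)/\cos(\frac12\arg s)$, so $L$ is bounded for $|\arg s|\le7\pi/8$. The Phragmén-Lindelöf theorem, applied between this ray and the real axis, gives $L-A=O(|s|^{\delta/7})$ for $|\arg s|\le3\pi/4$. This is (H) with $\theta=\pi/4$. ∎

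For $\varepsilon=1$, every overdamped transient satisfies the hypothesis on $R$. From now on take $\delta<\min(a,1-2a)$.

### 3.3 Higher orders

A function holomorphic in a sector is said to have an *expansion of order* $\sigma$ if, for every $\sigma'<\sigma$, it equals a finite sum of terms $s^yp_y(\ln s)$ plus $O(|s|^{\sigma'})$, uniformly in closed subsectors. For functions of time, $s$ is replaced by $1/t$. The Mellin transforms are

$$\tilde U(z)=\int_0^\infty s^{-z-1}U(s)\,ds,\qquad \tilde u(z)=\int_0^\infty t^{z-1}u(t)\,dt.$$

The standard Mellin correspondence [15] is used in the following form. Let $U$ be holomorphic for $|\arg s|<\vartheta$. Suppose it is $O(|s|^y)$ at infinity for all $y>y_0$, and $O(|s|^{y_1})$ at zero for some $y_1>y_0$. Then $U$ has an expansion of order $\sigma$ if and only if:

- $\tilde U$ continues meromorphically to $y_0<\mathrm{Re}\,z<\sigma$, with real poles only;
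- in closed substrips it decays like $e^{-\vartheta'|\mathrm{Im}\,z|}$ for every $\vartheta'<\vartheta$.

A pole of order $j+1$ at $y$ corresponds to a polynomial $p_y$ of degree $j$.

One has $\widetilde{S[u]}(z)=\Gamma(1-z)\tilde u(z)$. By Stirling's formula, $u$ has an expansion of order $\sigma$ for $|\arg t|<\theta$ if and only if $S[u]$ has one for $|\arg s|<\theta+\pi/2$. Every exponent of $u$ is an exponent of $S[u]$. Any additional exponent of $S[u]$ is a positive integer.

*Proof of Theorem 1.* Only (H) and the analyticity of $R$ at zero are used. Put $A=t_0^a$, $\eta=g-At^{-a}$ and $E=S[\eta]=G-AP$. Equation (9) becomes

$$2A\left(PE-\lambda S[t^{-a}\eta]\right)=V:=R-\frac{\varepsilon G^3}{1-\varepsilon G}-E^2+\lambda S[\eta^2]. \tag{13}$$

By (H), the left side has a Mellin transform at $z+a$ for $a<\mathrm{Re}\,z<a+\delta$. Therefore

$$2A\Gamma_1D(z)\,\tilde E(z)=\tilde V(z+a). \tag{14}$$

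Suppose $E$, and hence $\eta$, has an expansion of order $\sigma\ge a+\delta$. This is true initially for $\sigma=a+\delta$. All their exponents are at least $a+\delta$. So $E^2$ and $S[\eta^2]$ have expansions of order $\sigma+a+\delta$, and the cubic term has one of order $\sigma+2a$. Thus $\tilde V(z+a)$ continues to $\mathrm{Re}\,z<\sigma+\delta$.

The zeros of $D$ are real, and $D\to1$ as $|\mathrm{Im}\,z|\to\infty$ in any strip. By Eq. (14), $E$ has an expansion of order $\sigma+\delta$. Induction gives expansions of every order.

Next suppose that $y$ is the smallest exponent of $G$ outside $\mathcal E$. Then $D(y)\ne0$, so $\tilde V$ has a pole at $y+a$. Products in $V$ contribute at $y+a$ only through sums $y_1+\dots+y_j$, with $j\ge2$, of exponents smaller than $y$. These lie in $\mathcal E$, and such a sum would put $y$ in $\mathcal E$.

The only other poles of $\tilde V$ are simple poles at integers. They come from $R$ and from the factor $\Gamma(1-z)$ in the transform of $S[\eta^2]$. But if $y+a$ is an integer, $D$ has a pole at $y$, and $\tilde E$ is regular there. This contradiction proves Eq. (6).

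The elements of $\mathcal E$ below $a_1$ are multiples of $a$. At these points $\tilde E$ has at most simple poles. Indeed, by induction, $\tilde V(z+a)$ can have a double pole only when $z+a$ is an integer, and then $D$ has a pole too.

Now set $\varepsilon=1$ and insert the expansion in Eq. (3). Comparing the coefficients of $s^{Na}$, or of $s^{Na}\ln s$ when $Na$ is an integer, gives Eq. (5).

Finally, $a+a_1$ lies in $(1,2)$. So $\tilde V$ is regular there unless $a_1$ is a multiple of $a$, and in that case its residue is fixed by the preceding $C_n$. The simple zero of $D$ at $a_1$ gives the remaining statements. ∎

If $1/a$ is not an integer, $G$ has no term linear in $s$, so the critical $F_{12}$ spectrum has no white-noise background. The linear coefficient of $S[u]$ is the finite part of $\int_0^\infty u\,dt$. Equation (3) therefore gives two exact sum rules,

$$\mathrm{f.p.}\!\int_0^\infty g\,dt=0,\qquad \mathrm{f.p.}\!\int_0^\infty g^2\,dt=-\tau-\int_0^\infty m^{\rm reg}dt. \tag{15}$$

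Here "f.p." means that the terms of the expansion with exponents below one are subtracted from the integrand.

### 3.4 The transient amplitude

*Proof of Theorem 2.* The rescaled function $g_\varepsilon=g/\varepsilon$ solves Eq. (9) with $R=\varepsilon^{1/a}s+s/(1+s)$. The Lemma applies with $R_0=2$. The estimates in Sec. 3.3 depend only on the constants in (H) and on bounds for $R$ near zero. Hence, for some $\sigma>a_1$ and uniformly in $\varepsilon$,

$$G_\varepsilon=\sum_{na<a_1}\varepsilon^{n-1}C_n(A_\varepsilon P)^n+b_\varepsilon s^{a_1}+O(|s|^\sigma).$$

Here $A_\varepsilon$, $1/A_\varepsilon$ and $b_\varepsilon$ are bounded, and $B_1=b_\varepsilon A_\varepsilon^{-a_1/a}\varepsilon^{1-a_1/a}$. It suffices to show that every limit point $b$ of $b_\varepsilon$ is negative.

The functions $g_\varepsilon$ decrease and obey $g_\varepsilon(t)\le2G_\varepsilon(1/t)\le Mt^{-a}$. Along a subsequence, they converge almost everywhere and $A_\varepsilon\to A>0$. By dominated convergence and Vitali's theorem, the limit satisfies (H) and solves Eq. (9) with $\varepsilon=0$ and $R=s/(1+s)$.

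For this limit, $E=bs^{a_1}+O(|s|^\sigma)$. The Mellin integrals of $E^2$ and $\eta^2$ therefore converge at $z_*=a+a_1$. Equation (14) at $z=a_1$ reads

$$-2A\Gamma_1D'(a_1)\,b=\frac{\pi}{\sin\pi z_*}-\int_0^\infty E^2s^{-z_*-1}ds+\lambda\Gamma(1-z_*)\int_0^\infty\eta^2t^{z_*-1}dt.$$

Since $1<z_*<2$, both $\sin\pi z_*$ and $\Gamma(1-z_*)$ are negative. So the right side is negative. As $D'(a_1)<0$, it follows that $b<0$. ∎

### 3.5 Convergence

*Proof of Theorem 3.* Write $\|x\|$ for the distance from $x$ to the nearest integer, and $\mathrm B$ for the beta function. Constants may now depend on $a$. The reflection formula gives

$$\sin(\pi Na)\,\Lambda_{nm}=\frac\lambda\pi\sin(\pi na)\sin(\pi ma)\,\mathrm B(na,ma),\qquad N=n+m. \tag{16}$$

This quantity is bounded. The divisors in Eq. (5) are

$$d_N=\sin(\pi Na)(1-\Lambda_{1,N-1})=\sin\pi Na+O(N^{-a}),\qquad N\ge3.$$

*Size of the divisors.* On a compact interval of $a$, the derivative of the error term with respect to $a$ is $o(N)$. For large $N$, the set where $|d_N|<N^{-2}$ thus lies in $O(N)$ intervals on which $|\partial_ad_N|\ge N$. Its measure is $O(N^{-2})$. Each $d_N$ is analytic in $a$ and nonzero at $a=1/N$. By the Borel-Cantelli lemma, almost every $a$ satisfies

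$$|d_N|\ge cN^{-2},\qquad\|na\|\ge cn^{-2}$$

for all $N\ge3$ and $n\ge1$. The second bound is the usual Diophantine condition. Fix such an $a$. Then $2\|Na\|\le|d_N|+MN^{-a}\le M|d_N|^{a/2}$, so

$$|d_N|\ge c\,\|Na\|^{2/a}. \tag{17}$$

*Convergence of $\Psi$.* Equation (17) allows the counting method of Siegel and Brjuno [16] to be used. Put $x_k=C_{k+1}$ and $\bar X=\sum_{k\ge1}|x_k|\xi^k$. Equations (5) and (16) give

$$|x_k|\le\frac{M}{|d_{k+2}|}\,[\xi^k]\mathcal F(\xi,\bar X),\qquad \mathcal F(\xi,X)=X^2+\frac{\xi(1+X)^3}{1-\xi(1+X)}.$$

By the implicit function theorem, $Y=\mathcal F(\xi,Y)$ has a convergent solution $Y=\sum_{k\ge1}y_k\xi^k$, and $y_k\ge0$. Induction gives

$$|x_k|\le y_k\max_{\rm trees}\ \prod_{\text{vertices }j}\frac M{|d_{j+2}|}.$$

The trees have root label $k$. The children of a vertex with label $j$ have positive integer labels, each smaller than $j$, with sum at most $j$. By induction, such a tree has at most $2k-1$ vertices.

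For an integer $q\ge2$, call a vertex small if $\|(j+2)a\|<c/(2q^2)$. Small labels are at least $q/2$, and distinct small labels differ by more than $q$. Join each small vertex to its nearest small ancestor. The resulting forest has at most $2k/q$ leaves, and no more branching vertices than leaves. The differences between a label and the sum of its children's labels are nonnegative and add up to at most $k$. So at most $k/q$ vertices have exactly one child.

There are thus at most $5k/q$ small vertices. Summing over $q=2,4,8,\dots$ gives $\sum_j\ln(1/\|(j+2)a\|)\le Mk$. By Eq. (17), $|x_k|\le y_ke^{Mk}$, and $\Psi$ converges.

*Divergence of $\psi$.* The Diophantine condition gives $|\Gamma_n|^{-1/n}\sim(na/e)^a$. Suppose $\psi$ converges near zero, and write $\psi^2=\sum q_Nx^N$. Then $\Psi$ and $\Xi=\lambda\sum\Gamma_Nq_N\xi^N$ are entire of order at most $1/a$.

Equation (5) says $\Psi^2=\Xi(1-\Psi)$, so $\Psi$ omits the value 1. By Hadamard's theorem, $1-\Psi=e^w$ with a polynomial $w$ of degree $d$. Here $1\le d<1/a$, because $C_1=1$ and $a$ is irrational. Then $\Xi=e^w+e^{-w}-2$, whose type at order $d$ does not exceed that of $\Psi$.

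The type of an entire function $\sum F_nx^n$ at order $\varrho$ is $(e\varrho)^{-1}\limsup n|F_n|^{\varrho/n}$ [17]. Divide the coefficients of $\Psi$ and $\Xi$ by $\Gamma_n$ and apply this formula. It shows that $\psi$ is entire, with finite positive type at order $\varrho=(1/d-a)^{-1}$, and that the type of $\psi^2$ is no larger. But squaring doubles the type. This is a contradiction. ∎

### 3.6 Probe and effective correlators

The dynamics is overdamped in this subsection. For the probe $\phi_r$, Eq. (2) gives exactly

$$1/\chi_r=1-r+r/\chi+\tau_rs-rR/\lambda. \tag{18}$$

So $\chi_r$ and $\phi_r$ have expansions of every order.

For $\phi_A$, assume $\bar v=v_Af>1$, so that $f_A=1-1/\bar v$. With $g_A=\phi_A-f_A$ and $G_A=S[g_A]$, Eq. (2) reads

$$\bar v(\bar v-1)G_A=\tau_As+v_A\lambda\big(f_AG+S[gg_A]\big)-\frac{\bar v^3G_A^2}{1-\bar vG_A}. \tag{19}$$

For real $s$, the last fraction is positive and $S[gg_A]\le G$. Hence $G_A=O(s^a)$, and complete monotonicity extends this bound to the sector. If $G_A$ has an expansion of order $\sigma$, the right side of Eq. (19) has one of order $\sigma+a$. Induction again gives every order.

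Products of these expansions give those of all effective correlators. Their reciprocals $1/\chi_q$ give the Cole-Cole law to all orders. In every case the exponents are finite sums of elements of $\mathcal E\cup\{1\}$.

For $a>1/4$ and $a\ne1/3$, which includes the CKN fits, this means

$$S[\phi_q]=f_q+h_q\left(\xi+K_{q,2}\xi^2+K_{q,3}\xi^3\right)+w_qs+O(|s|^\sigma) \tag{20}$$

for every $\sigma<\min(4a,1+a)$. The quantities $f_q$, $h_q$ and $\hat K_q=\lambda K_{q,2}$ are those of Ref. [13]. The coefficient $w_q$ is the finite part of $\int(\phi_q-f_q)\,dt$. For $\phi$ itself, $K_n=C_n$ and $w=0$.

Put $u_q=h_q/(1-f_q)$, so that $u_r=r/(rf+\lambda)$. Equations (18) and (19) give

$$K_{r,2}=C_2+1-u_r,\qquad K_{r,3}=C_3+2(1-u_r)C_2+(1-u_r)^2,$$

$$w_r=(1-f_r)^2\left[\tau_r-rR'(0)/\lambda\right],$$

$$K_{A,2}=C_2+\frac{1-\lambda\bar v}{f(\bar v-1)},\qquad K_{A,3}=C_3+\frac{\Lambda_{12}(C_2+K_{A,2})-2\lambda\bar vK_{A,2}-\lambda^2v_A}{f(\bar v-1)}.$$

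The coefficients for $\phi_{\rm eff}$ follow from these and from

$$S[(\phi_q-f_q)^2]=\frac{h_q^2}\lambda\left(\xi^2+2\Lambda_{12}K_{q,2}\xi^3\right)+\text{const}\cdot s+O(|s|^\sigma). \tag{21}$$

## 4 Results

The first coefficients from Eq. (5) are

$$C_2=-\frac1{2(1-\Lambda_{12})},\qquad C_3=-\frac{1+3C_2+(1-\Lambda_{22})C_2^2}{2(1-\Lambda_{13})},$$

$$C_4=-\frac{1+4C_2+3C_2^2+3C_3+2(1-\Lambda_{23})C_2C_3}{2(1-\Lambda_{14})}.$$

The product $\lambda C_2$ is the known correction amplitude $\kappa$ [3,8]. Table 1 evaluates these closed formulas at the two transition points considered for CKN in Ref. [13], and at $a=1/3$.

| $\lambda$ | $a$ | $a_1$ | $C_2$ | $C_3$ | $C_4$ |
|---|---|---|---|---|---|
| 0.656 | 0.344 | 1.51 | −0.082 | −0.41 | 0.52 |
| 0.684 | 1/3 | 1.51 | 0 | −1/2 | 1/2 |
| 0.700 | 0.327 | 1.51 | 0.052 | −0.56 | 0.48 |

*Table 1. Exponents and coefficients of Eq. (7).*

For these points, the first four terms of the $F_{12}$ spectrum depend on the transient only through $t_0$. The next term is $\omega^{a_1}$, which precedes $\omega^{5a}$.

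The two approximations compared in Ref. [13] are

$$\chi_q^{\rm pl}=1-f_q-h_q(\xi+K_{q,2}\xi^2),\qquad \chi_q^{\rm cc}=\frac{1-f_q}{1+u_q\xi+u_q(u_q+K_{q,2})\xi^2}.$$

By Eq. (20), their errors are

$$\begin{aligned}\chi_q-\chi_q^{\rm pl}&=-h_qK_{q,3}\,\xi^3-w_qs+O(|s|^\sigma),\\ \chi_q-\chi_q^{\rm cc}&=-h_q\left(K_{q,3}+2u_qK_{q,2}+u_q^2\right)\xi^3-w_qs+O(|s|^\sigma).\end{aligned} \tag{22}$$

For the $F_{12}$ correlator, the two coefficients of $-h\xi^3$ are $C_3$ and $C_3+2C_2+1$. They are $-0.41$ and $0.43$ at $\lambda=0.656$, and $-0.56$ and $0.55$ at $\lambda=0.7$. For this correlator, the two approximations thus have nearly equal and opposite leading errors. For the probe with $r=8.6$ and $\lambda=0.656$, the corresponding numbers are $1.7$ and $0.43$, and both errors also contain $w_rs$.

For the CKN parameters, $3a$ is close to 1. The $\xi^3$ term and the white-noise term in Eq. (20) then have almost the same frequency dependence. In addition, the factor $\Lambda_{12}$ in Eq. (21) has a pole at $a=1/3$, where the two terms merge into $s\ln s$. A third-order description of the light-scattering spectra must therefore keep both terms together.

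Two special points deserve mention. At $a=1/3$, Eq. (8) becomes

$$g(t)=\Big(\frac{t_0}{t}\Big)^{1/3}\left[1-\frac{\Gamma(2/3)^3}{6}\,\frac{t_0}{t}\right]+O(t^{-a_1}).$$

Reference [8] notes that all corrections outside the transient regime vanish at this point. The formula shows that a $t^{-4/3}$ term remains, with a coefficient that is the same for all transients.

At $\lambda\approx0.56$ one has $a_1=4a$. The denominator of $C_4$ vanishes there, while its numerator is about $-0.29$. The spectrum then contains $\omega^{4a}\ln\omega$ for every overdamped transient, including pure friction.

## 5 Discussion

The transient can be absorbed into $t_0$ to such high order because $D(z)$ has poles at $z=k-a$. Friction, inertia and regular memory enter Eq. (13) through integer powers of $s$, and these poles cancel their direct contribution. They act only through $t_0$ and the amplitudes at the zeros $a_k$. This makes the independence of the transient discussed in Refs. [9,10] quantitative for the $F_{12}$ model. After rescaling time, any two overdamped critical correlators with the same $\lambda$ differ by $O(t^{-a_1})$, and Theorem 2 shows that this exponent cannot be improved. The probe spectra feel the transient earlier, through $w_q$.

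The results have the following limits.

- The fits of Ref. [12] include inertia. For that case (H) is assumed and not proved, although the exponents and the $C_n$ are the same.
- Theorem 2 proves $B_1\ne0$ for an explicit family of transients. It does not decide whether $B_1\ne0$ for pure friction at a prescribed $\lambda$.
- Theorem 3 concerns the transient-independent series $\Psi$, not the full expansion (6).
- The remainder constants are not evaluated numerically, and no data were refitted.

In conclusion, the power-law and Cole-Cole descriptions of the critical CKN spectra are the first terms of a complete expansion, and Eq. (22) gives their leading errors. For almost every $\lambda$, the series in $\omega^a$ for the $F_{12}$ spectrum converges while its time-domain counterpart diverges. Its sum represents the true spectrum up to a term $\omega^{a_1}$, with $a_1\approx1.51$ for CKN.
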